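\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\f}{{\mathbb F}}
\renewcommand{\r}{{\mathbb R}}
\renewcommand{\c}{{\mathbb C}}
\renewcommand{\a}{{\mathbb A}}
\newcommand{\map}{\dasharrow}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\ch}{\operatorname{CH}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\br}{\operatorname{Br}}
\newcommand{\pic}{\operatorname{Pic}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\hilb}{\operatorname{Hilb}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\spe}{\operatorname{sp}}
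\newcommand{\uu}{{\mathbf u}}

\begin{document}

\title{$R$-equivalence and 0-cycles on cubic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note compares two equivalence relations on the rational points of a smooth cubic hypersurface $X\subset\p^{n+1}$ over a field $k$ of characteristic 0. Manin's {\it $R$-equivalence} \cite{manin} is generated by the pairs $\gamma(0),\gamma(\infty)$, where $\gamma:\p^1_k\to X$ is a morphism. It implies rational equivalence, so there is a map
$$
\cl_X: X(k)/R\longrightarrow \ch_0^1(X)
$$
to the set of classes of degree 1 in the Chow group of 0-cycles. The question is whether $\cl_X$ is a bijection. We show that the answer is no. Surjectivity fails already for surfaces over $\q$, and injectivity fails in every dimension $n\geq 4$.

For plane cubics $\cl_X$ is bijective by Riemann--Roch, and much of this carries over to surfaces. If the target of $\cl_X$ is nonempty, then so is the source. This is the Cassels--Swinnerton-Dyer conjecture for cubic surfaces, proved by Alexeev and Schreieder \cite{as} after reductions by Coray \cite{coray} and Voisin \cite{voisin}. If a cubic surface contains a line over $k$, then $\cl_X$ is injective, by the theorem of Tschinkel and Zhang on universal torsors \cite{tz} together with \cite[Prop.2.8.12]{cts}.

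The best general result toward surjectivity is due to Colliot-Th\'el\`ene \cite[Thm.3.3]{ct}. On a cubic surface with a rational point, $\ch_0$ is generated by rational points and points of degree 3. It follows that every 0-cycle of degree $\geq 3$ is equivalent to an effective one; see the Introduction of \cite{voisin}. Both statements turn out to be optimal. We prove the following in Section \ref{sec.surf}.

\begin{thm}\label{surf.thm}
Let $k$ be $\q$ or $\q_5$ and let $S\subset\p^3_k$ be the smooth cubic surface defined by
$$
f:=6x_0^3+10x_0^2x_1+41x_0x_1^2-12x_1^3+15x_2^3+75x_3^3-135x_0x_2x_3.
$$
It contains the rational point $p=(1{:}1{:}1{:}1)$ and a closed point $D$ of degree 3 such that
\begin{enumerate}
\item $D$ is not in the subgroup of $\ch_0(S)$ generated by $S(k)$, and
\item neither $D-2p$ nor $D-p$ is rationally equivalent to an effective cycle.
\end{enumerate}
In particular, $\cl_S$ is not surjective.
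\end{thm}

The symmetric square of a cubic surface $S$ is birational to $S\times\p^2$. The next symmetric powers are studied in \cite{gp, voisin}. A rational point is not enough to make them stably birational to $S$.

\begin{cor}\label{sym.cor}
For the surface in Theorem \ref{surf.thm}, $\sym^3(S)$ is not stably birational to $S$.
\end{cor}

Next we turn to injectivity. Koll\'ar \cite{k-spec} found quartic hypersurfaces over $\q(t)$ with infinitely many $R$-equivalence classes. Scavia, Tschinkel and Zhang \cite{stz} recently constructed conic bundle surfaces for which $\cl_X$ is not injective. Cubics have been considered as a possible source of such examples \cite{ksh}, but I am not aware of any earlier one. The main result is the following; it is proved in Sections \ref{sec.planes}--\ref{sec.curves}.

\begin{thm}\label{main.thm}
For every $n\geq 4$ there is a smooth cubic hypersurface $X\subset\p^{n+1}$ over $K=\q(t_1,t_2)$ and there are points $p,e\in X(K)$ such that
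\begin{enumerate}
\item $p$ and $e$ become $R$-equivalent over a quadratic extension of $K$, and also over a cubic extension of $K$,
\item $p$ and $e$ are rationally equivalent over $K$, but
\item $p$ and $e$ are not $R$-equivalent over $K$.
\end{enumerate}
In particular, $\cl_X$ is not injective.
\end{thm}

Thus $R$-equivalence on cubics is strictly finer than rational equivalence, and it cannot be detected by invariants that satisfy the restriction-corestriction formula.

\begin{rem}
For $n=4$ the example is
$$
f(x)+t_1\ell_1(x)y^2+t_2\ell_2(x)w^2=0,
$$
where $f$ is as in Theorem \ref{surf.thm} and the $\ell_i$ are linear forms. This fourfold contains cones over the plane sections $E_i=S\cap(\ell_i=0)$, so 0-cycles of degree 0 on either $E_i$ become trivial. Modulo 2, the class of $p$ is the sum of a class from $E_1$ and a class from $E_2$, and neither summand comes from rational points of $S$. On the other hand, a rational curve on $X$ degenerates to a chain whose nodes are rational points, and each link can use only one of the $E_i$. So the failure of injectivity is a consequence of the failure of surjectivity in lower dimension.

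The closest earlier argument is \cite[Prop.3.1]{stz}. It also plays two independent square classes against each other along the Newton polygon of a rational curve. There the obstruction is a curve of genus 1, while here it is Theorem \ref{surf.thm}.

The injectivity of $\cl_X$ for cubic surfaces and threefolds, and over number fields, is not decided here.
\end{rem}

\begin{notation}\label{not}
Set $\theta:=\sqrt[3]{5}$ and $L:=\q(\theta)\subset\r$. Let $g(x_0,x_1)$ be the sum of the first 4 terms of $f$, and write $g(x_1):=g(1,x_1)$. Set
$$
m_1:=5x_0-3x_1,\quad m_2:=5x_0+4x_1,\quad m_3:=3x_0-x_1,
$$
so that $m_1m_2m_3=81x_0^3-g$. Over $L$ we use the linear forms
$$
a:=\theta x_2,\quad b:=\theta^2x_3,\quad \xi:=3x_0+a+b,\quad \eta:=a-b.
$$
Then
$$
f=g(x_0,x_1)+3(a^3+b^3-9x_0ab),
\eqno{(\ref{not}.1)}
$$
and factoring $(3x_0)^3+a^3+b^3-9x_0ab$ gives that
$$
4f=3\xi\bigl((9x_0-\xi)^2+3\eta^2\bigr)-4m_1m_2m_3.
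\eqno{(\ref{not}.2)}
$$
Let $z\in S(L)$ be the point $x_0=1,\ x_1=0,\ a=b=\frac12$. It defines a closed point $D\in S$ with residue field $L$. Finally, $h\in\ch_0(S)$ is the class of the intersection of $S$ with a line.
\end{notation}

\section{The cubic surface}\label{sec.surf}

We construct two homomorphisms $\ch_0(S)\to\z/2$, one at the prime 5 and one at the real place. The first one proves Theorem \ref{surf.thm}. Both are needed for Theorem \ref{main.thm}.

\begin{say}[Smoothness]\label{smooth.say}
Modulo 5 we have
$$
g(0),\dots,g(4)\equiv 1,0,4,1,4\qtq{and} g'(1)\equiv 1.
\eqno{(\ref{smooth.say}.1)}
$$
So the reduction of $g$ is a linear polynomial times an irreducible quadratic one, and $g$ has no multiple roots. The same is visibly true of $81-g$.

By (\ref{not}.1), a singular point of $S$ satisfies $a^2=3x_0b$, $b^2=3x_0a$ and $\partial g/\partial x_1=0$. If $x_0=0$, then all coordinates vanish. If $x_0=1$, then $a^3=b^3=3ab$ and $ab\in\{0,9\}$, so $x_1$ is a multiple root of $g$ or of $g-81$. Thus $S$ is smooth. Since $g(0)\notin\{0,81\}$, the same computation shows that the curve $S\cap(x_1=0)$ is smooth.
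\end{say}

Set $L_5:=\q_5(\theta)$. It is a totally ramified cubic extension of $\q_5$, and $L_5(\sqrt{-3})$ is its unramified quadratic extension. The first step is the usual valuation argument for cubic forms; cf.\ \cite{coray}.

\begin{lem}\label{red.lem}
Every point of $S(\q_5)$ can be written as $(1{:}x_1{:}x_2{:}x_3)$ where $x_i\in\z_5$ and $x_1\equiv 1\bmod 5$. In particular, $a\equiv b\equiv 0\bmod\theta$.
\end{lem}

Proof. Choose coordinates in $\z_5$, not all divisible by 5. Assume that 5 divides $x_0$ and $x_1$. Reducing $f$ modulo 25 shows that $5\mid x_2$, and then reducing modulo 125 shows that $5\mid x_3$. This is impossible. Hence $(x_0{:}x_1)$ reduces to a zero of $g$ in $\p^1(\f_5)$. The coefficient of $x_1^3$ is a unit, so (\ref{smooth.say}.1) completes the proof. \qed

\begin{say}[A Brauer class]\label{br.say}
Consider the equation
$$
3\lambda(36-17\lambda)(27-4\lambda)=35^2.
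\eqno{(\ref{br.say}.1)}
$$
After substituting $\lambda=3+5\mu$ it becomes $3(3+5\mu)(3+17\mu)(3-4\mu)+49=0$, whose reduction modulo 5 is $\mu(1+3\mu)=0$. By Hensel's lemma (\ref{br.say}.1) has a root $\lambda\in 3+25\z_5$; we fix it from now on.

Set $\kappa_1:=(36-17\lambda)/35$ and $\kappa_2:=(27-4\lambda)/35$. Then $3\lambda\kappa_1\kappa_2=1$. From $35x_0=4m_1+3m_2$ and $35m_3=17m_1+4m_2$ we get that $9x_0-\lambda m_3=\kappa_1m_1+\kappa_2m_2$. Thus (\ref{not}.2) gives
$$
\begin{array}{ll}
4f=3\lambda m_3\bigl((\kappa_1m_1-\kappa_2m_2)^2+3\eta^2\bigr)&\mbox{on the plane $(\xi=\lambda m_3)$, and}\\[1ex]
4f=3\xi\bigl((9x_0-\xi)^2+3\eta^2\bigr)&\mbox{on the plane $(m_3=0)$.}
\end{array}
$$
Each of these two plane sections consists of the line $(\xi=m_3=0)$ and a pair of lines that are conjugate over $L_5(\sqrt{-3})$. Therefore the divisor of
$$
\rho:=\frac{\xi-\lambda m_3}{m_3}
$$
is a norm from $L_5(\sqrt{-3})$. So the quaternion algebra $(-3,\rho)$ is unramified and defines a class $\alpha\in\br(S_{L_5})$. Evaluation of Brauer classes on 0-cycles respects rational equivalence \cite[Chap.6]{ctsk}. Hence $\alpha$ gives a homomorphism
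$$
\phi:\ch_0(S_{\q_5})\to\ch_0(S_{L_5})\to\br(L_5)[2]=\z/2.
$$
Its composite with $\ch_0(S_\q)\to\ch_0(S_{\q_5})$ is also denoted by $\phi$.
\end{say}

\begin{prop}\label{phi.prop}
$\phi$ vanishes on $S(\q_5)$ and on $h$, but $\phi(D)=1$.
\end{prop}

Proof. Consider a point of $S$ over a finite extension of $L_5$ such that $x_0=1$, the coordinates $x_1,a,b$ are integral, and $g(x_1)\equiv a\equiv b\equiv 0$ modulo the maximal ideal. Then $m_3=3-x_1$ and $\xi-\lambda m_3\equiv 3(x_1-2)$. Both are units by (\ref{smooth.say}.1). So $\rho$ is a unit and $\alpha$ vanishes at such a point. This applies to all points of $S(\q_5)$ by Lemma \ref{red.lem}. It also applies to the intersection points of $S$ with the line $(x_2=x_3=0)$.

Over $L_5$, the cycle $D$ is the sum of $z$ and a point with residue field $L_5(\sqrt{-3})$. At the latter $\alpha$ vanishes. Next,
$$
\rho(z)=\tfrac43-\lambda\equiv-\tfrac53\bmod 25.
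$$
Its normalized valuation in $L_5$ is 3. Since this is odd, $\alpha(z)\neq 0$. \qed

\begin{say}[Proof of Theorem \ref{surf.thm}]
Part (1) follows from Proposition \ref{phi.prop}, and so does the claim about $D-2p$. Let $Z$ be a closed point of degree 2. If the line through $Z$ lies on $S$, then $Z\sim 2q$ for some $q\in S(k)$. Otherwise $Z+q\sim h$, where $q\in S(k)$ is the residual intersection point. So $\phi$ vanishes on every effective cycle of degree 2, while $\phi(D-p)=1$. \qed
\end{say}

\begin{say}[Proof of Corollary \ref{sym.cor}]
We may work over $\q_5$. For a smooth, projective, geometrically integral variety $Y$, consider the following property.
\begin{enumerate}
\item[($*$)] Every element of $\br(Y)$ of 2-power order is constant on $Y(\q_5)$.
\end{enumerate}
This is a stable birational invariant. Indeed, the Brauer group is one, evaluation is locally constant, and $U(\q_5)$ is dense in $Y(\q_5)$ for every dense open subset $U\subset Y$.

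Equation (\ref{not}.1) defines a model of $S$ over the ring of integers of $L_5$. By Lemma \ref{red.lem}, all points of $S(\q_5)$ reduce to $(x_0{:}x_1{:}a{:}b)=(1{:}1{:}0{:}0)$, and the model is smooth there by (\ref{smooth.say}.1). If a point has smooth reduction, then the value at that point of a Brauer class of order prime to 5 depends only on the reduction \cite[Sec.5]{bright}. Since $\br(\q_5)\to\br(L_5)$ is injective on 2-power torsion, $S$ satisfies ($*$).

The Hilbert scheme $\hilb^3(S)$ is a smooth, projective model of $\sym^3(S)$. Take the corestriction of $\alpha$ to $S_{\q_5}$, pull it back to the universal subscheme and take the corestriction to $\hilb^3(S)$; see \cite[Sec.3.8]{ctsk}. The resulting class is killed by 2, and its value at a reduced subscheme $Z$ is $\phi(Z)$. So it takes different values at $D$ and at a general line section, and ($*$) fails for $\hilb^3(S)$. \qed
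\end{say}

From now on $S$ is defined over $\q$.

\begin{say}[The real locus]\label{real.say}
We work in the chart $x_0=1$ and set
$$
\Sigma:=S(\r)\cap(x_1<2,\ \xi\geq 3).
$$
On $\Sigma$, (\ref{not}.2) shows that $m_1m_2\geq 0$, that is, $-\frac54\leq x_1\leq\frac53$. Furthermore,
$$
g(x_1)=6+10x_1+(41-12x_1)x_1^2\geq 6+10x_1+5x_1^2>0,
$$
hence $3\xi\bigl((9-\xi)^2+3\eta^2\bigr)=4\bigl(81-g(x_1)\bigr)<324$. This excludes $\xi=3$ and bounds $\xi$ and $\eta$. Thus
$$
\Sigma=S(\r)\cap\bigl(x_1\leq\tfrac53,\ \xi\geq 3\bigr)=S(\r)\cap(x_1<2,\ \xi>3)
\eqno{(\ref{real.say}.1)}
$$
is compact and open in $S(\r)$. It contains $p$ and $z$.

A rational function on a smooth, projective, real curve changes sign an even number of times along each component of the real locus. So counting the real points of a 0-cycle that lie on $\Sigma$ gives a homomorphism
$$
\psi:\ch_0(S)\to\ch_0(S_\r)\to\z/2;
$$
see \cite{cti}. The line $(x_0=x_1=0)$ misses $\Sigma$, and $z$ is the only real point of $D$. Therefore
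$$
\psi(h)=0\qtq{and}\psi(p)=\psi(D)=1.
\eqno{(\ref{real.say}.2)}
$$
Since $\Sigma$ is open, closed and bounded, the line $\langle p,z\rangle$ is not contained in $S$. Let $z_1\in S(L)$ be its third intersection point with $S$. On $S_\r$ we have $p+z+z_1\sim h$, so $z_1\notin\Sigma$. In particular $p,z,z_1$ are distinct.
\end{say}

\section{Two plane sections}\label{sec.planes}

We need plane sections $E_i=S\cap(\ell_i=0)$ such that $\psi$ vanishes on the 0-cycles of $E_1$ and agrees with $\phi$ on the 0-cycles of $E_2$. Set $\ell_2:=x_1$. The curve $E_2$ is smooth by (\ref{smooth.say}) and it contains $D$.

\begin{prop}\label{E2.prop}
$\psi(Z)=\phi(Z)$ for every 0-cycle $Z$ supported on $E_2$.
\end{prop}

Proof. In the chart $x_0=1$ the equation of $E_2$ is $2+a^3+b^3-9ab=0$. Let $\omega$ be a primitive cube root of 1. The automorphism $(a,b)\mapsto(\omega a,\omega^{-1}b)$ has no fixed points on the projective curve $E_2$, so it is a translation of order 3. The quotient map is given by $u=-ab=-5x_2x_3$ and $v=a^3=5x_2^3$. Thus we get a morphism, defined over $\q$,
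$$
\pi:E_2\to A:=(v^2+9uv+2v=u^3),
$$
and $\pi^*\pi_*$ is multiplication by 3 on $\pic^0(E_2)$. Hence $\pi_*$ embeds $\pic^0(E_2)/2$ into $A(\q)/2A(\q)$, which has order 2 by Lemma \ref{rank.lem}.

By Proposition \ref{phi.prop} and (\ref{real.say}.2), both $\psi$ and $\phi$ are nonzero on $D-h$. So they agree on $\pic^0(E_2)$. Apply this to $3Z-(\deg Z)h$, and use that $\psi(h)=\phi(h)=0$. \qed

\begin{lem}\label{rank.lem}
$A(\q)/2A(\q)\cong\z/2$.
\end{lem}

Proof. Setting $x=4u+1$ and $y=4(2v+9u+2)$ we get the equation of $A$ and of the 2-isogenous curve $A'$ in the form
$$
A:\ y^2=x(x^2+78x-15),\qquad A':\ y^2=x(x^2-156x+6144).
$$
The discriminant of $x^2+78x-15$ is $6144=6\cdot 32^2$, so $A(\q)$ has exactly one point of order 2. It remains to show that the rank $r$ is 0.

We use descent by 2-isogeny \cite[Sec.3.6]{st}. For a curve $y^2=x(x^2+c_1x+c_2)$, the squarefree divisors $d$ of $c_2$ for which
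$$
W^2=dM^4+c_1M^2N^2+(c_2/d)N^4
\eqno{(\ref{rank.lem}.1)}
$$
has an integer solution with $\gcd(M,N)=1$ form a subgroup of $\q^*/\q^{*2}$ that contains $c_2$. If $G$ and $G'$ are these groups for $A$ and $A'$, then $2^{r+2}=|G|\cdot|G'|$.

For $A$ we need to exclude $d=-1,-3,3$. If $d=-1$, then reducing (\ref{rank.lem}.1) modulo 3 shows that 3 divides $M$ and $W$, and reducing modulo 9 shows that $3\mid N$. The case $d=-3$ is the same with $M,N$ interchanged. If $d=3$, then the equation is
$$
W^2=3(M^2+13N^2)^2-512N^4.
$$
Here $M^2+13N^2$ is odd or twice an odd number. So the right hand side, or one quarter of it, is $\equiv 3\bmod 8$. This is impossible, hence $G=\{1,-15\}$.

For $A'$, negative $d$ are excluded since $x^2-156x+6144$ has no real roots. The value $d=2$ is excluded modulo 9, just as $d=-1$ above. Hence $G'=\{1,6\}$ and $r=0$. \qed

\begin{prop}\label{E1.prop}
There is a linear form $\ell_1$, defined over $\q$, with the following properties.
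\begin{enumerate}
\item $E_1$ is smooth and $E_1\cap E_2$ consists of 3 distinct geometric points.
\item The plane $(\ell_1=0)$ is disjoint from $\Sigma$. Thus $\psi(Z)=0$ for every 0-cycle $Z$ supported on $E_1$.
\item There is a point $z'\in E_1(L)$ that is $R$-equivalent to $z_1$ on $S_L$.
\end{enumerate}
\end{prop}

Proof. The surface $S_L$ is unirational \cite{k-unirat}. As in \cite[Prop.2.1]{ct}, composing a parametrization with the reflection in a suitable $L$-point gives a dominant map $\Phi:\a^2_L\map S_L$ and a point $o\in\a^2(L)$ such that $\Phi$ is defined at $o$ and $\Phi(o)=z_1$. The image of any $L$-point where $\Phi$ is defined is $R$-equivalent to $z_1$.

Let $Y\cong\a^6_\q$ be the Weil restriction of $\a^2_L$. Sending a point of $\a^2(L)$ to the plane spanned by the 3 conjugates of its image defines a rational map $\Pi$ from $Y$ to the space of planes in $\p^3_\q$. It is dominant since $\Phi$ is. Thus (1) is a nonempty Zariski open condition on $Y$, and (2) is an open condition on $Y(\r)=\r^2\times\c^2$. Since $Y(\q)$ is dense in $Y(\r)$, it is enough to find one point of $Y(\r)$ where $\Pi$ is defined and (2) holds.

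We know that $z_1\notin\Sigma$. By (\ref{real.say}.1), $z_1$ lies on a real plane that is disjoint from $\Sigma$; we can use one of
$$
(x_0=0),\qquad (x_1=cx_0)\mbox{ with } c\geq 2,\qquad (\xi=cx_0)\mbox{ with } c\leq 3.
$$
Let $H$ be a general, nearby, real plane through $z_1$. Then $H$ misses $\Sigma$ and $S\cap H$ is an irreducible curve. Let $\Phi'$ be the map obtained from $\Phi$ by a non-real embedding $L\to\c$. All but finitely many points of $(S\cap H)(\c)$ are in the image of $\Phi'$. The points of $(S\cap H)(\c)$ that lie on real lines through $z_1$ form a set of real dimension $\leq 1$. So we can pick a point $q=\Phi'(o')\in S\cap H$ outside this set. Then $z_1,q,\bar q$ span $H$, that is, $\Pi(o,o')=H$. \qed

\section{Cubics of dimension $\geq 4$}\label{sec.cubics}

\begin{say}[The equation]\label{X.say}
Set $m:=n-3$. On $\p^{n+1}_K$ we use the coordinates $x=(x_0,\dots,x_3)$, $y=(y_1,\dots,y_m)$ and $w$. Let $X$ be the hypersurface defined by
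$$
F:=f(x)+t_1\ell_1(x)\sum_{j=1}^m y_j^2+t_2\ell_2(x)w^2+t_1^2\sum_{j=2}^m c_jy_j^3,
$$
where the $c_j\in\q$ are general. We identify $S_K$ with $X\cap(y=w=0)$. Let $e'$ and $e$ be the coordinate points where only $y_1$ (resp.\ only $w$) is nonzero. Note that $X$ contains the line $\langle e,e'\rangle$.

We check that $X$ is smooth, starting with $n=4$. At a singular point we have $\ell_1(x)y_1=\ell_2(x)w=0$ and
$$
df(x)+t_1y_1^2\,\ell_1+t_2w^2\,\ell_2=0.
$$
Since $\ell_1,\ell_2$ are linearly independent, $x\neq 0$. Euler's formula gives that $f(x)=0$. So $x$ is a singular point of $S$, $E_1$, $E_2$ or $E_1\cap E_2$, according to which of $y_1,w$ are nonzero. All of these are smooth, so there are no singular points.

If $n>4$, then varying the $c_j$ gives a linear system whose base locus is the above fourfold $X\cap(y_2=\dots=y_m=0)$. This is a smooth linear section of $X$, so $X$ is smooth along it. For general $c_j$, Bertini's theorem shows that $X$ is smooth elsewhere.
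\end{say}

\begin{say}[Proof of Theorem \ref{main.thm}.1--2]
At the point $rp+y_1e'+we$ the value of $F$ is
$$
r\bigl(t_1\ell_1(p)y_1^2+t_2\ell_2(p)w^2\bigr).
$$
So, over a quadratic extension of $K$, there is a line on $X$ that passes through $p$ and meets $\langle e,e'\rangle$. Thus $p$ and $e$ are $R$-equivalent over this extension.

Next we work over $L(t_1,t_2)$. The line $\langle z,z_1\rangle$ meets $S$ in the 3 distinct points $z,z_1,p$. Hence $f(rz+r_1z_1)=rr_1\Lambda(r,r_1)$, where $\Lambda$ is a linear form that vanishes at $p$. Since $\ell_2(z)=0$ and $\ell_2(p)\neq 0$, we have $\ell_2(z_1)\neq 0$. At the point $rz+r_1z_1+we$ the value of $F$ is
$$
r_1\bigl(r\Lambda(r,r_1)+t_2\ell_2(z_1)w^2\bigr).
$$
Thus the plane $\langle z,z_1,e\rangle$ intersects $X$ in the line $\langle z,e\rangle$ and a smooth residual conic through $p$ and $z_1$. So $p$ is $R$-equivalent to $z_1$, hence also to the point $z'$ of (\ref{E1.prop}.3). The lines $\langle z',e'\rangle$ and $\langle e',e\rangle$ lie on $X$, so $p$ is $R$-equivalent to $e$ over $L(t_1,t_2)$.

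This proves (1). Pushing forward to $K$ we get that $2(p-e)=3(p-e)=0$ in $\ch_0(X)$, which proves (2). \qed
\end{say}

\section{Degenerations of rational curves}\label{sec.curves}

It remains to show that $p$ and $e$ are not $R$-equivalent over $K$. We construct a function $X(K)\to\z/2$ that separates them and is constant along rational curves.

\begin{say}[Specialization of points]\label{sp.say}
Set $K':=\q(\tau_1,\tau_2)$ where $\tau_i^2=t_i$. Let $\nu$ be the monomial valuation on $K'$ that is trivial on $\q$ and satisfies $\nu(\tau_1)=1$, $\nu(\tau_2)=\sqrt2$. Its value group is $\Gamma=\z+\z\sqrt2$, and $\nu(K^*)=2\Gamma$. For $\gamma\in\Gamma$ let $\tau^\gamma$ be the unique monomial in $\tau_1^{\pm1},\tau_2^{\pm1}$ of value $\gamma$.

For a nonzero vector $\uu\in (K')^{n+2}$, let $\nu(\uu)$ be the smallest value of its entries. There is a unique nonzero $\lc(\uu)\in\q^{n+2}$ such that
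$$
\uu=\tau^{\nu(\uu)}\lc(\uu)+(\mbox{entries of larger value}).
$$

For a nonzero vector $\uu=(x,y,w)\in K^{n+2}$ set $\tilde\uu:=(x,\tau_1y,\tau_2w)$. Then
$$
F(\uu)=F_0(\tilde\uu)+\tau_1\sum_{j=2}^mc_j(\tau_1y_j)^3,
\eqno{(\ref{sp.say}.1)}
$$
where
$$
F_0:=f(x)+\ell_1(x)q_1(y)+\ell_2(x)q_2(w),\qquad q_1:=\sum_{j=1}^m y_j^2,\qquad q_2:=w^2.
$$
Write $\q^{n+2}=V_0\oplus V_1\oplus V_2$ for the decomposition into the $x$, $y$ and $w$ coordinates, and set $V_3:=0$. The entries in the 3 blocks of $\tilde\uu$ have values in different cosets of $2\Gamma$. Hence
$$
\lc(\tilde\uu)\in V_0,\ V_1,\ V_2\qtq{according as}\nu(\tilde\uu)\equiv 0,\ 1,\ \sqrt2\bmod 2\Gamma.
\eqno{(\ref{sp.say}.2)}
$$
We attach $V_3$ to the remaining coset, which does not occur. If $F(\uu)=0$, then $F_0(\lc(\tilde\uu))=0$. So $\uu\mapsto\lc(\tilde\uu)$ defines a map
$$
\spe:X(K)\to S(\q)\amalg\p(V_1)(\q)\amalg\p(V_2)(\q).
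$$
Let $\Psi$ be the function on the right hand side that equals $\psi$ on $S(\q)$ and 0 on the other two parts. By (\ref{real.say}.2),
$$
\Psi(\spe(p))=1\qtq{and}\Psi(\spe(e))=0.
\eqno{(\ref{sp.say}.3)}
$$

By a {\it link} we mean a nonzero polynomial vector
$$
C(\sigma)=C'(\sigma^2)+\sigma C''(\sigma^2)\qtq{such that}F_0(C(\sigma))=0,
$$
where all coefficients of $C'$ lie in a single $V_i$ and all coefficients of $C''$ lie in a single $V_j$. We allow $i=j$. A link defines a morphism $\p^1\to\p^{n+1}$. Its {\it end points} $C(0)$ and $C(\infty)$ lie in the domain of $\Psi$.
\end{say}

\begin{lem}\label{chain.lem}
Let $\gamma:\p^1_K\to X$ be a morphism. Then $\spe(\gamma(0))$ and $\spe(\gamma(\infty))$ are joined by a chain of links, meeting at their end points.
\end{lem}

Proof. Write $\gamma$ as $\uu(T)=\sum_{j=0}^d\uu_jT^j$, where $\uu_j\in K^{n+2}$ and $\uu_0,\uu_d\neq 0$. Consider the lower convex hull of the points $\bigl(j,\nu(\tilde\uu_j)\bigr)\in\r^2$. Its first and last vertices correspond to $\spe(\gamma(0))$ and $\spe(\gamma(\infty))$. So it is enough to construct, for each edge, a link whose end points are the $\lc(\tilde\uu_j)$ at the two vertices of the edge.

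Let $-r$ be the slope of the edge and $J$ the set of indices $j$ for which $\nu(\tilde\uu_j)+jr$ is minimal. Extend $\nu$ to $K'[T]$ by giving $T$ the value $r$. The last term of (\ref{sp.say}.1) has an extra factor $\tau_1$. So the terms of lowest value in the identity $F(\uu(T))=0$ give that
$$
F_0\Bigl(\sum_{j\in J}\lc(\tilde\uu_j)T^j\Bigr)=0.
$$
Let $N$ be the smallest positive integer such that $Nr\in\Gamma$, and set $j_0:=\min J$. Every $j\in J$ is of the form $j_0+iN$, and then $\nu(\tilde\uu_j)=\nu(\tilde\uu_{j_0})-iNr$. The class of this value modulo $2\Gamma$ depends only on the parity of $i$. By (\ref{sp.say}.2),
$$
C(\sigma):=\sum_{j\in J}\lc(\tilde\uu_j)\,\sigma^{(j-j_0)/N}
$$
is the required link. \qed

\begin{prop}\label{link.prop}
$\Psi(C(0))=\Psi(C(\infty))$ for every link $C$.
\end{prop}

Proof. If the $V_0$-component of $C$ is zero, then both sides are 0. If $C$ takes values in $V_0$, then it is a rational curve on $S$, and $\psi$ has the same value at its end points.

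In the remaining cases, after multiplying by $\sigma$ if necessary, we can write
$$
C(\sigma)=x(\sigma^2)+\sigma v(\sigma^2),
$$
where $x(s)\in V_0[s]$ and $v(s)\in V_i[s]$ are nonzero and $i\in\{1,2\}$. They satisfy
$$
f(x(s))+s\,\ell_i(x(s))\,q_i(v(s))=0.
\eqno{(\ref{link.prop}.1)}
$$
We view $x$ as a morphism $\p^1\to\p^3$, and let $H$ be the plane $(\ell_i=0)$. For $P\in\{0,\infty\}$, either $C(P)=x(P)\in S(\q)$ or $C(P)\in\p(V_i)$.

Note that $\psi$ vanishes on $E_i(\q)$. For $i=1$ this is (\ref{E1.prop}.2), and for $i=2$ it follows from Propositions \ref{phi.prop} and \ref{E2.prop}. Therefore
$$
\Psi(C(P))=0\qtq{if}P\in\{0,\infty\}\mbox{ and }x(P)\in H.
\eqno{(\ref{link.prop}.2)}
$$
In particular we are done if $x(\p^1)\subset H$. Otherwise (\ref{link.prop}.1) shows that
$$
G:=\frac{f(x)}{\ell_i(x)^3}=-s\cdot q_i\Bigl(\frac{v}{\ell_i(x)}\Bigr)
\eqno{(\ref{link.prop}.3)}
$$
is a nonzero element of $\q(s)$. If $P\in\p^1$ is a closed point and $x(P)\notin H$, then $\ord_PG$ is the multiplicity of $P$ in the effective divisor $x^*S$. The push-forward of $x^*S$ to $S$ is rationally equivalent to a multiple of $h$. Thus, in $\ch_0(S)$,
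$$
\sum_{P:\ x(P)\notin H}(\ord_PG)\cdot x_*[P]\ +\ Z\ \in\ \z h,
\eqno{(\ref{link.prop}.4)}
$$
where $Z$ is supported on $S\cap H=E_i$.

The last factor in (\ref{link.prop}.3) is a sum of squares. So it has even order at every point $P$ whose residue field has a real embedding. If $i=2$, then it is a square and has even order everywhere.

Assume that $P\in\{0,\infty\}$ and $x(P)\notin H$. Then $\ord_PG$ is odd and nonnegative, hence positive. By (\ref{link.prop}.3), and since $q_i$ is positive definite, $\sigma v(\sigma^2)/\ell_i(x(\sigma^2))$ vanishes at $P$. So $C(P)=x(P)\in S(\q)$. Let $B$ be the sum of these (at most two) rational points $x(P)$. Together with (\ref{link.prop}.2) we obtain that
$$
\Psi(C(0))+\Psi(C(\infty))=\psi(B).
$$
It remains to show that $\psi(B)=0$.

Let $i=1$ and apply $\psi$ to (\ref{link.prop}.4). A point $P\neq 0,\infty$ contributes nothing, since either $\ord_PG$ is even or $P$ has no real points. Therefore $\psi(B)=\psi(Z)$, and this is 0 by (\ref{E1.prop}.2).

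Let $i=2$. Then (\ref{link.prop}.4) says that $B+Z\in 2\ch_0(S)+\z h$. Using Proposition \ref{E2.prop} we get that
$$
\psi(B)=\psi(Z)=\phi(Z)=\phi(B).
$$
Since $B$ is a sum of rational points, $\phi(B)=0$ by Proposition \ref{phi.prop}. \qed

\begin{say}[Proof of Theorem \ref{main.thm}.3]
By Lemma \ref{chain.lem} and Proposition \ref{link.prop}, the function $\Psi\circ\spe$ is constant on the $R$-equivalence classes of $X(K)$. By (\ref{sp.say}.3) it takes different values at $p$ and $e$. \qed
\end{say}

\end{document}
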